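\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\Ss}{\mathbf S}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Amplitude dependent wave envelope estimates for the cone in $\R^3$ with sharp logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth and Maldague bounded the superlevel sets of a function with Fourier support in the $R^{-1}$-neighborhood of the cone by a sum over wave envelopes of large density. They lose $R^\e$ both in the constant and in the density threshold. We replace the constant by $C_\e\log R$, which is sharp for the integral of $|f|^4$ over the superlevel set. The loss in the threshold can be removed altogether, with constant $\exp(C(\log\log R)^2)$ in general and $(\log R)^C$ when all caps are counted. It follows that small cap decoupling for the cone holds for $p\ge4$ with a power of $\log R$.
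\end{abstract}

\maketitle

\section{Introduction}

We combine high/low pruning with an exact $L^4$ identity to sharpen the amplitude dependent wave envelope estimate of Guth and Maldague \cite{GM}. That estimate refines the wave envelope estimate of Guth, Wang and Zhang \cite{GWZ}. It implies the square function estimate, decoupling and small cap decoupling for the cone, each with a loss of $R^\e$.

Let $\Gamma=\{\xi\in\R^3:\xi_1^2+\xi_2^2=\xi_3^2,\ \frac12\le\xi_3\le1\}$ and let $R\in4^{\mathbb N}$ be large. Write $2\pi\w$ for the polar angle of $(\xi_1,\xi_2)$. For dyadic $s\in[R^{-1/2},1]$, the caps $\tau\in\Ss_s$ are the parts of $\mc N_{s^2}(\Gamma)$ on which $\w$ lies in a dyadic interval of length $s$. We use the same letter for a cap and its interval, and reserve $\theta$ for the caps in $\Ss_{R^{-1/2}}$. Set
\[
\mathbf c(\w)=(\cos2\pi\w,\sin2\pi\w,1),\quad \mathbf t(\w)=(-\sin2\pi\w,\cos2\pi\w,0),\quad \mathbf n(\w)=(\cos2\pi\w,\sin2\pi\w,-1).
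\]
With this frame taken at the left endpoint of $\tau\in\Ss_s$, define
\[
U_{\tau,R}=\{x:|\mathbf c\cdot x|\le s^2R,\ |\mathbf t\cdot x|\le sR,\ |\mathbf n\cdot x|\le R\}.
\]
The wave envelopes $U\|U_{\tau,R}$ are translates of this box which tile $\R^3$.

Throughout, $f\not\equiv0$ is a Schwartz function with $\supp\widehat f\subset\mc N_{R^{-1}}(\Gamma)$, and $f_\theta,f_\tau$ are its Fourier projections. Put $S_Uf=(\sum_{\theta\subset\tau}|f_\theta|^2)^{1/2}\chi_U$, and let $\#\tau$ be the number of caps in $\Ss_s$ on which $\widehat f$ is not identically zero. The envelopes which matter at height $\alpha$ are
\[
\mc G_\tau(\alpha,D)=\Big\{U\|U_{\tau,R}:\ D\,|U|^{-1}\|S_Uf\|_2^2\ge\frac{\alpha^2}{(\#\tau)^2}\Big\}.
\]
Sums over $s$ run over dyadic values in $[R^{-1/2},1]$.

\begin{theorem}[Theorem 2 of \cite{GM}]\label{old}
With $\chi_U$ replaced by a weight $W_U\gtrsim\chi_U$ adapted to $U$, for every $\e>0$ and $\alpha>0$,
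\[
\alpha^4|\{|f|>\alpha\}|\le C_\e R^\e\sum_s\sum_{\tau\in\Ss_s}\ \sum_{U\in\mc G_\tau(\alpha,C_\e R^\e)}|U|^{-1}\|S_Uf\|_2^4 .
\]
\end{theorem}

Jeong and Oh \cite{JO} put $\int_{\{|f|>\alpha\}}|f|^4$ on the left and extended the theorem to moment curves and their cones, still with $R^\e$ in both places. For the parabola, Johnsrude \cite{J} replaced $R^\e$ by powers of $\log R$. For the cone, Cushman, Demeter and Wu \cite{CDW} proved the square function estimate with the sharp constant $(\log R)^{1/4}$. Together with Lemma 1.4 of \cite{GWZ}, this gives the loss $\log R$ when \emph{all} envelopes are summed. We know of no earlier bound better than $R^\e$ for the restricted sum. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all large $R$. Let $2\le D\le R$ and $\Lambda=\log R/\log D$. Then for every $\alpha>0$,
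\begin{equation}\label{maineq}
\int_{\{|f|>\alpha\}}|f|^4\le e^{C(\log2\Lambda)^2}\,(\log R)\sum_s\sum_{\tau\in\Ss_s}\ \sum_{U\in\mc G_\tau(\alpha,CD)}|U|^{-1}\|S_Uf\|_2^4 .
\end{equation}
\end{theorem}

Taking $D=R^\e$ gives Theorem \ref{old} with $C_\e\log R$ in place of the leading factor $C_\e R^\e$. (Weights $W_U$ only enlarge the right hand side.) Taking $D=2$ gives a threshold with no loss, and the constant $\exp(C(\log\log R)^2)$. The application to small caps uses only the bound $\#\tau\le s^{-1}$, and in that form we can do better.

\begin{theorem}\label{dense}
If $\#\tau$ is replaced by $s^{-1}$ in the definition of $\mc G_\tau$, then for all large $R$ and every $\alpha>0$,
\[
\int_{\{|f|>\alpha\}}|f|^4\le(\log R)^C\sum_s\sum_{\tau\in\Ss_s}\ \sum_{U\in\mc G_\tau(\alpha,C)}|U|^{-1}\|S_Uf\|_2^4 .
\]
\end{theorem}

The standard focusing example shows that the factor $\log R$ in \eqref{maineq} is necessary for every $D$. Let $\widehat f_\theta\ge0$ be a bump function adapted to $\theta$, with integral $R^{-1/2}$. Then $\|f_\theta\|_2^2\sim R^{1/2}$, so the sum over all envelopes is $\lesssim\sum_ss^{-1}(sR)^{-3}(sR)^2\lesssim1$. For $s\le\frac18$, consider the pairs $\tau,\tau'\in\Ss_s$ with $\tau'=\tau+2s$. No pair $(\theta,\theta')$ arises from two of them, and all Fourier transforms are nonnegative. Hence $\|f\|_4^4\ge\sum\|f_\tau\overline{f_{\tau'}}\|_2^2$. Both $|f_\tau|$ and $|f_{\tau'}|$ are $\gtrsim s$ on a common box of volume $\sim s^{-3}$ at the origin, so each scale contributes $\gtrsim1$. Thus $\|f\|_4^4\gtrsim\log R$, and we let $\alpha\to0$.

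Two natural statements are not proved here. We do not obtain the constant $C\log R$ and a lossless threshold at the same time. Also, the example says nothing about the smaller quantity $\alpha^4|\{|f|>\alpha\}|$, and we do not know whether that can be bounded with no loss at all.

Our application is to small cap decoupling, introduced in \cite{DGW}. For $\beta_1\in[\frac12,1]$ and $\beta_2\in[0,1]$, cut each $\theta$ along its own frame into $R^{-\beta_2}\times R^{-\beta_1}\times R^{-1}$ caps $\gamma$. Theorem 3 of \cite{GM} is the next estimate with $R^\e$ in place of the logarithm, and the powers of $R$ are shown there to be sharp.

\begin{theorem}\label{small}
Let $\beta=\beta_1+\beta_2$ and $4\le p<\infty$. For all large $R$,
\[
\int|f|^p\le C_p(\log R)^C\big(R^{\beta(\frac p2-1)}+R^{\beta(p-2)-1}\big)\sum_\gamma\|f_\gamma\|_p^p .
\]
\end{theorem}

Several ingredients are borrowed. The interlacing of additive quadruples on the cone is the ordered superorthogonality used in \cite{CDW}, and part (3) of Lemma \ref{order} is a form of their estimate. We include the proofs. Lemma \ref{kak} is the Kakeya-type estimate of \cite{GWZ}. Pruning comes from \cite{GMW}, and the sorting of envelopes in Lemma \ref{sort} follows \cite{GM}. Keeping the discarded mass in the square function, as we do in \eqref{comp}, is the idea of the compensated square functions of \cite{DFGGL} and \cite{LY}. What is new is the iteration in \S\ref{prunesec}--\ref{pfsec}, which takes the place of the induction on scales in \cite{GM}.

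We state three lemmas in \S\ref{setup}, run the iteration in \S\ref{prunesec}, and deduce Theorems \ref{main} and \ref{dense} in \S\ref{pfsec}. The lemmas are proved in \S\ref{ordersec}--\ref{sortsec} and Theorem \ref{small} in \S\ref{smallsec}. Implicit constants are absolute unless indicated.

\subsection{Proof strategy}
For functions $F_I$ attached to separated caps, consider the off-diagonal energy $X=\sum_{I<I'}\int|F_I|^2|F_{I'}|^2$. It decreases when we prune the $F_I$, and by Lemma \ref{order} it also decreases when we merge neighboring caps. Up to the diagonal and one logarithm, it controls $\|\sum F_I\|_4^4$. The difficulty is that $X$ also sees the envelopes of low density.

\smallskip\noindent\fbox{Step 1:} Sort the wave packets by the first scale $s$ at which their envelope has low density. For one class, the finer envelopes appear on the right of \eqref{maineq}. The coarser ones contribute a bounded background, of size $b\approx\alpha^2/(\#\tau)^2$ for each $\tau\in\Ss_s$.

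\smallskip\noindent\fbox{Step $j$:} If a cap contains $\nu$ of these $\tau$, we may discard the part of its function whose square is below about $b\nu^2$. What remains is so sparse that the background of the nearest $\nu^{3/2}$ caps $\tau$ is harmless. So we can merge that many caps and prune again. The exponent $3/2$ makes the number of steps $O(\log2\Lambda)$.

\smallskip\noindent\fbox{Final step:} We must not lose a logarithm at each step. Nearby pairs in $X$ are handled by monotonicity. Distant pairs see only averages over balls of radius $L$, a power of $D$, and after this averaging the logarithm drops to $\log R/\log L\sim\Lambda$. The full $\log R$ is paid once, at the end.

\section{Set-up and the three main lemmas}\label{setup}

We will split $f=f'+f''$ with $\|f''\|_\infty\le\alpha/2$ and bound $\|f'\|_4^4$. This suffices because $|f|\le2|f'|$ on $\{|f|>\alpha\}$. Cutting $f$ into eight pieces and rotating, we may assume that all caps lie in $I_0=[0,\frac18)$. From now on every interval is intersected with $I_0$. Let $n_s$ be the number $\#\tau$ for the original function in Theorem \ref{main}, and let $n_s=s^{-1}$ in Theorem \ref{dense}. In both cases at most $n_s$ caps in $\Ss_s$ carry $f$, and
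\begin{equation}\label{ns}
n_s\le(s'/s)\,n_{s'}\qquad\text{for }s\le s'.
\end{equation}

\subsection{Boxes and weights}
For $T\in\R^3$ and an interval $I$, put
\[
q_T(\w)=T_3-T_1\cos2\pi\w-T_2\sin2\pi\w,\qquad\|T\|_I=\sup_I|q_T| .
\]
After $I$ is rescaled to unit length, $q_T$ solves $q'''=-(2\pi|I|)^2q'$. All norms on this three dimensional space are equivalent, uniformly in $|I|\le1$. So for any $\w\in I$,
\begin{equation}\label{norm}
\|T\|_I\sim|q_T(\w)|+|I||q_T'(\w)|+|I|^2|q_T''(\w)|\sim|\mathbf n(\w)\cdot T|+|I||\mathbf t(\w)\cdot T|+|I|^2|\mathbf c(\w)\cdot T| .
\end{equation}
In particular $|T|\lesssim|I|^{-2}\|T\|_I$, and $\|T\|_I\le\|T\|_{I'}\lesssim(|I'|/|I|)^2\|T\|_I$ for $I\subset I'$.

Let $|x|_{I,r}=\sup\{|x\cdot T|:\|T\|_I\le r^{-1}\}$. The unit ball of this norm has volume $\sim(|I|r)^3$, and that of $|\cdot|_{\tau,R}$ is comparable to $U_{\tau,R}$. Define
\[
w_{I,r}(x)=(|I|r)^{-3}(1+|x|_{I,r})^{-10}.
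\]
Fix an even function $\psi_{I,r}\ge0$ with integral $1$, with Fourier support in $\{\|T\|_I\le r^{-1}\}$, and with $\psi_{I,r}\lesssim(|I|r)^{-3}(1+|x|_{I,r})^{-30}$. Write $\langle g\rangle_U$ for the average of $g$ over $U$. For $g\ge0$ and measurable $Y$ we have the standard bounds
\begin{gather}
\|g*w_{\tau,R}\|_\infty\lesssim\sup_{U\|U_{\tau,R}}\langle g\rangle_U,\qquad\|g*w_{\tau,R}\|_2^2\lesssim\sum_{U\|U_{\tau,R}}|U|\langle g\rangle_U^2,\label{tiles}\\
g*w_{I,r}(x)\lesssim(1+|x-x'|_{I,r})^{10}\,g*w_{I,r}(x'),\qquad\chi_Y*\psi_{I,r}(x)\lesssim\big(1+\inf_{y\in Y}|x-y|_{I,r}\big)^{-20}.\label{tails}
\end{gather}
The locally constant property says that $|F|^2\lesssim|F|^2*w_{I,|I|^{-2}}$ if $\|T\|_I\lesssim|I|^2$ on $\supp\widehat F$.

\subsection{Separated families}
We use absolute constants $C_1,C_2$ (large) and $\kappa,c_0$ (small), chosen in this order. Let
\[
\Xi(I)=\{\rho\,\mathbf c(\w)+\mu e_3:\ \tfrac14\le\rho\le2,\ \dist(\w,I)\le|I|,\ |\mu|\le C_1|I|^2\}.
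\]
For such a point $\xi$ we have $q_\xi(\w')=2\rho\sin^2\pi(\w'-\w)+\mu$, so $\|\xi\|_I\lesssim|I|^2$.

These sets absorb all our cutoffs. Suppose that $\xi\in\theta$ with $\theta\subset I$, and that $T=\sum T_j$, where
\begin{equation}\label{thick}
\|T_j\|_{I_j}\le\delta_j|I_j|^2,\qquad I_j\subset I,\qquad\textstyle\sum\delta_j\le2c_0 .
\end{equation}
Then $|T|\lesssim c_0$ and $\|T\|_I\lesssim c_0|I|^2$. By \eqref{norm}, adding $T$ changes the angle of $\xi$ by $O(c_0|I|)$. At the new angle, $\mu=q_\xi+q_T=O(|I|^2)$. Hence $\xi+T\in\Xi(I)$ and $|T|\le\kappa/4$.

\begin{definition}
A \emph{separated family} at scale $\sigma\ge R^{-1/2}$ is a collection of functions $F_I\in L^2$, indexed by dyadic intervals of length $\sigma$ at mutual distances at least $C_2\sigma$, such that $\supp\widehat F_I\subset\Xi(I)$ and $\xi_3$ lies in one interval of length $\kappa$ on all these supports. If an interval $K$ is a union of dyadic intervals of length $\sigma$, put
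\[
F_K=\sum_{I\subset K}F_I,\qquad B_K=\sum_{\substack{I,I'\subset K\\I<I'}}F_I\overline{F_{I'}},\qquad X_K=\sum_{\substack{I,I'\subset K\\I<I'}}\int|F_I|^2|F_{I'}|^2 .
\]
\end{definition}

Note that $|F_K|^2=\sum_{I\subset K}|F_I|^2+2\Re B_K$.

\begin{lemma}\label{order}
Let $(F_I)$ be a separated family at scale $\sigma$.
\begin{enumerate}
\item If $K$ is partitioned into intervals $K_a$ as above, then the functions $\widehat B_{K_a}$ have disjoint supports, and
\[
\sum_{a<a'}\int|F_{K_a}|^2|F_{K_{a'}}|^2\le X_K .
\]
\item For $L\ge\kappa^{-1}$,
\[
\int_{|T_3|\le1/L}|\widehat B_K(T)|^2\,dT\lesssim\Big(1+\frac{\log(|K|/\sigma)}{\log L}\Big)X_K .
\]
\item $\|F_K\|_4^4\lesssim\sum_{I\subset K}\|F_I\|_4^4+(\log R)X_K$.
\end{enumerate}
\end{lemma}

For a family $(h_\theta)$ with $\supp\widehat h_\theta\subset\Xi(\theta)$, write $g_\tau=\sum_{\theta\subset\tau}|h_\theta|^2$ and $E_\tau=\sum_{U\|U_{\tau,R}}|U|\langle g_\tau\rangle_U^2$.

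\begin{lemma}\label{kak}
We can write $g_\tau=g_\tau^{lo}+g_\tau^{hi}$ with $\|g^{lo}_\tau\|_\infty\lesssim\sup_U\langle g_\tau\rangle_U$ and $\|g_\tau^{lo}\|_2^2\lesssim E_\tau$, so that for every $\mc T\subset\Ss_s$,
\[
\Big\|\sum_{\tau\in\mc T}g_\tau^{hi}\Big\|_2^2\lesssim\sum_{\tau\in\mc T}\sum_{\tau'\subset\tau}E_{\tau'} .
\]
Here $\tau'$ runs over caps of all sizes. In particular $\|g_\tau\|_2^2\lesssim\sum_{\tau'\subset\tau}E_{\tau'}$.
\end{lemma}

The last lemma has two parameters, a power of two $\ell\ge2$ and a height $\alpha_0>0$. For a small absolute constant $c$, let
\begin{equation}\label{Edef}
\mc E=\sum_s\sum_{\tau\in\Ss_s}\ \sum_{U:\ |U|^{-1}\|S_Uf\|_2^2\ge c\ell^{-10}\alpha_0^2n_s^{-2}}|U|^{-1}\|S_Uf\|_2^4 .
\end{equation}

\begin{lemma}\label{sort}
The function $f$ is the sum of a function bounded by $O(\alpha_0)$ and $O(1+\log R/\log\ell)$ functions $h=\sum h_\theta$. For each $h$ there is a dyadic $s\in(R^{-1/2},\frac18]$ with the following properties.
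\begin{enumerate}
\item[(a)] $(h_\theta)$ is a separated family, with $\supp\widehat h_\theta\subset\overline\theta+\{\|T\|_\theta\le c_0/R\}$ and with $\xi_3$ confined to an interval of length $\kappa/2$. Its caps lie in at most $n_s$ intervals of length $s$, which we call active.
\item[(b)] If $s<\frac18$, then $\langle g_\tau\rangle_U\lesssim b:=\alpha_0^2n_s^{-2}$ for all $\tau\in\Ss_s$ and $U\|U_{\tau,R}$.
\item[(c)] $\sum_{|\tau|\le\ell s}E_\tau\lesssim\mc E$.
\end{enumerate}
\end{lemma}

\section{A pruning process}\label{prunesec}

Fix one function $h$ from Lemma \ref{sort}. Let $\nu(I,d)$ be the number of active intervals at distance at most $d$ from $I$. The process depends on the following parameters, which are chosen in \S\ref{pfsec}:
\begin{itemize}
\item powers of two $L_1\le L_2\le\cdots$ with $L_1\ge\max(\ell,\kappa^{-1})$;
\item for each interval $I$ that we meet, a height $t_I>0$ and a dyadic next scale $\sigma^+(I)\in(|I|,\frac18]$;
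\item an integer $J\ge1$ which bounds the number of steps.
\end{itemize}

\begin{definition}[Pruning]
We build a tree. A node of depth $j$ is a separated family $(F_I)_{I\in\mc I_j}$ at a scale $\sigma_j$, together with a next scale $\sigma_{j+1}$. The root is $(h_\theta)$, with $\sigma_0=R^{-1/2}$ and $\sigma_1=s$. A node is \emph{terminal} if $\sigma_{j+1}=\frac18$. Otherwise, for each dyadic $I$ of length $\sigma_{j+1}$ which contains a member of $\mc I_j$, put $r=J/(c_0|I|^2)$ and
\[
H_I=\sum_{I'\in\mc I_j,\,I'\subset I}F_{I'},\qquad Y_I=\{|H_I|^2*w_{I,r}>t_I\},\qquad F_I=(\chi_{Y_I}*\psi_{I,r})H_I .
\]
Sort these $I$ by the value of $\sigma^+(I)$ and by their position modulo the integer $C_2+1$. The resulting classes are the children of the node.
\end{definition}

The cutoffs used along a branch, together with the thickening in (a), satisfy \eqref{thick}. So the children are again separated families. By construction,
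\begin{equation}\label{decomp}
h=\sum_{\text{terminal nodes}}\ \sum_IF_I+\sum_{\text{other nodes}}\ \sum_I(H_I-F_I),
\end{equation}
where the last sum is over the intervals $I$ formed at that node.

\begin{lemma}\label{prune}
We have $|F_I|\le|H_I|$, $\ \|H_I-F_I\|_\infty\lesssim J^{3/2}t_I^{1/2}$, and $\|F_I\|_2^2\lesssim t_I^{-1}\|H_I\|_4^4$.
\end{lemma}

\begin{proof}
The first claim holds because $0\le\chi_{Y_I}*\psi_{I,r}\le1$. Write $a=|H_I|^2*w_{I,r}$. The locally constant property gives $|H_I|^2\lesssim J^3a$. Let $d$ be the distance from $x$ to $Y_I^c$ in the norm $|\cdot|_{I,r}$. By \eqref{tails}, $a(x)\lesssim(1+d)^{10}t_I$ and $\chi_{Y_I^c}*\psi_{I,r}(x)\lesssim(1+d)^{-20}$. This proves the second claim. Finally,
\[
\|F_I\|_2^2\le\int_{Y_I}|H_I|^2*\psi_{I,r}\lesssim\int_{Y_I}a\le t_I^{-1}\|a\|_2^2\lesssim t_I^{-1}\|H_I\|_4^4 .\qedhere
\]
\end{proof}

Now fix a branch which ends in a terminal node of depth $m$. Put $d_j=4L_{j+1}\sigma_{j+1}$, and for $1\le j\le m$ put
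\[
P_j=\max_{I\in\mc I_j}\frac{b\,\nu(I,4d_j)}{t_I},\qquad A_j=1+P_j\log R+\max_{1\le i<j}\frac{\log(\sigma_{i+1}/\sigma_i)}{\log L_j},
\]
where an empty maximum is zero. The number $P_j$ compares the background with the pruning height.

\begin{prop}\label{iter}
With $\Lambda_0=1+\log R/\log L_1$,
\[
\Big\|\sum_{I\in\mc I_m}F_I\Big\|_4^4\le C^{m+1}\,\frac{L_1}{\ell}\,\Lambda_0\,A_1\cdots A_m\,(\log R)\,\mc E .
\]
\end{prop}

\begin{proof}
With $H_\theta=h_\theta$, define
\[
M_j=\sum_{I\in\mc I_j}\|H_I\|_4^4,\qquad X_j=\sum_{\substack{I<I'\text{ in }\mc I_j\\\dist(I,I')\le d_j}}\int|F_I|^2|F_{I'}|^2 .
\]
By a \emph{window} of length $2d$ we mean the union of two adjacent dyadic intervals of length $d$. Every interval of length at most $d$ lies in such a window, and each point lies in at most two of them.

Let $s'=\min(\ell s,\frac18)$. Lemma \ref{kak} and (c) give $\sum_{\tau\in\Ss_{s'}}\|g_\tau\|_2^2\lesssim\mc E$. A window of length $4d_0$ is a union of $O(L_1/\ell)$ caps in $\Ss_{s'}$. So by Cauchy--Schwarz,
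\begin{equation}\label{start}
M_0\lesssim\mc E,\qquad X_0\lesssim(L_1/\ell)\,\mc E .
\end{equation}
Let $1\le j\le m$. Since $\sigma_j\le d_{j-1}$, part (3) of Lemma \ref{order} gives
\begin{equation}\label{mass}
M_j\lesssim M_{j-1}+(\log R)X_{j-1}.
\end{equation}
To bound $X_j$, we divide the pairs into two kinds.

\smallskip\noindent\underline{Near pairs: $\dist(I,I')\le L_j\sigma_j$.}
Such a pair lies in a window of length $4L_j\sigma_j=d_{j-1}$. Use $|F_I|\le|H_I|$, and apply part (1) of Lemma \ref{order} to the family of depth $j-1$ in each window. These pairs contribute at most $2X_{j-1}$.

\smallskip\noindent\underline{Far pairs: $L_j\sigma_j<\dist(I,I')\le d_j$.}
Suppose that $T$ lies in the Fourier supports of both $|F_I|^2$ and $|F_{I'}|^2$. By \eqref{norm}, $|q_T'|\lesssim\sigma_j$ at two points of $I_0$ which are at least $L_j\sigma_j$ apart. This forces $|(T_1,T_2)|\lesssim L_j^{-1}$. Since also $|q_T|\lesssim\sigma_j^2$ on $I$, we get $|T|\lesssim L_j^{-1}$.

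Choose $\phi$ with $\int\phi=1$, with $\widehat\phi$ supported in $\{|T|\le L_j^{-1}\}$, and with $\phi(x)\gtrsim L_j^{-3}(1+|x|/L_j)^{-10}$. One may convolve the last weight with the square of a suitable band-limited function. Inserting a smooth cutoff to $\{|T|\lesssim L_j^{-1}\}$, whose kernel is $O(\phi)$, we obtain
\[
\int|F_I|^2|F_{I'}|^2\lesssim\int(\phi*|F_I|^2)(\phi*|F_{I'}|^2).
\]
So the far pairs contribute $\lesssim\sum_K\|\phi*G_K\|_2^2$. Here $K$ runs over the windows of length $4d_j$, and $G_K=\sum_{I\in\mc I_j,\,I\subset K}|F_I|^2$.

Let $\mc I_j(K)$ be the set of members of $\mc I_j$ in $K$. Going downward, let $\mc I_{i-1}(K)$ be the set of members of $\mc I_{i-1}$ which lie in a member of $\mc I_i(K)$. For $I\in\mc I_i$, let $B_I$ be formed from the family of depth $i-1$. Then
\[
|F_I|^2\le|H_I|^2=\sum_{I'\in\mc I_{i-1},\,I'\subset I}|F_{I'}|^2+2\Re B_I .
\]
Iterating this inequality gives
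\begin{equation}\label{comp}
G_K\le\sum_{\tau\in\Ss_s,\,\tau\subset K}g^{lo}_\tau+Z_K,\qquad Z_K=\sum_{\tau\in\Ss_s,\,\tau\subset K}g^{hi}_\tau+2\Re\sum_{i=1}^j\sum_{I\in\mc I_i(K)}B_I .
\end{equation}
By (b) and Lemma \ref{kak}, the first sum is $O(b\nu_K)$, where $\nu_K$ is the number of active intervals in $K$. If $0\le v\le p+z$ with $p,z\ge0$, then $v^2\le2pv+4z^2$. Therefore
\[
\|\phi*G_K\|_2^2\lesssim b\nu_K\|G_K\|_1+\|\phi*Z_K\|_2^2 .
\]
For $I\subset K$ we have $\nu_K\le\nu(I,4d_j)$. So by Lemma \ref{prune}, the first terms sum to $O(P_jM_j)$. In the second terms, use Lemma \ref{kak} and (c) for the $g_\tau^{hi}$. For fixed $i$, the functions $B_I$ have disjoint Fourier supports, and part (2) of Lemma \ref{order} gives
\[
\sum_K\Big\|\phi*\sum_{I\in\mc I_i(K)}B_I\Big\|_2^2\le2\sum_{I\in\mc I_i}\|\phi*B_I\|_2^2\lesssim\Big(1+\frac{\log(\sigma_i/\sigma_{i-1})}{\log L_j}\Big)X_{i-1}.
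\]

\smallskip
Combining the two kinds of pairs with the triangle inequality, we find
\begin{equation}\label{energy}
X_j^{1/2}\lesssim(P_jM_j)^{1/2}+\mc E^{1/2}+(\Lambda_0X_0)^{1/2}+A_j^{1/2}\sum_{1\le i<j}X_i^{1/2}.
\end{equation}
Let $v_j=\mc E^{1/2}+(\Lambda_0X_0)^{1/2}+\sum_{i=0}^j(X_i+M_i/\log R)^{1/2}$. By \eqref{mass} and \eqref{energy}, $v_j\lesssim A_j^{1/2}v_{j-1}$. By \eqref{start}, $v_0^2\lesssim(L_1/\ell)\Lambda_0\mc E$. At the terminal node $X_m$ counts all pairs. So part (3) of Lemma \ref{order} bounds $\|\sum_{I\in\mc I_m}F_I\|_4^4$ by $O(v_m^2\log R)$, which finishes the proof.
\end{proof}

\section{Theorems \ref{main} and \ref{dense} from Proposition \ref{iter}}\label{pfsec}

Apply Lemma \ref{sort}, and apply \eqref{decomp} to each $h$. Let $f'$ be the sum over all terminal nodes and let $f''=f-f'$. If every tree has at most $N$ nodes, then by Lemma \ref{prune},
\begin{align}
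\|f''\|_\infty&\lesssim\alpha_0+(\log R)NJ^{3/2}\max\sum_It_I^{1/2},\label{sup}\\
\|f'\|_4&\lesssim\Big(1+\frac{\log R}{\log\ell}\Big)N\max\Big\|\sum_{I\in\mc I_m}F_I\Big\|_4 .\label{four}
\end{align}
The maxima are over nonterminal and terminal nodes respectively. It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{main}]
Let every $L_j$ equal a power of two $L$ with $L_*\le L\le R$, where $L_*=\exp(C_*(\log\log R)^2)$ and $C_*$ is large. Put $\Lambda_L=\log R/\log L$. For a parameter $\lambda>0$, set
\[
\nu_I=\nu(I,16L^2|I|)\ge1,\qquad t_I=\lambda b\nu_I^2,\qquad\sigma^+(I)=\min(\tfrac18,L^k|I|).
\]
Here $k\le\infty$ is the largest integer such that $\nu(I,16L^{k+1}|I|)\le L\nu_I^{3/2}$. Note that $k\ge1$.

If $\sigma^+(I)<\frac18$, then maximality of $k$ shows that the dyadic interval $I^+\supset I$ of length $\sigma^+(I)$ has $\nu_{I^+}>L\nu_I^{3/2}$. By induction,
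\begin{equation}\label{growth}
\nu_I\ge L^{2((3/2)^{j-1}-1)}\qquad\text{for }I\in\mc I_j,\ j\ge1 .
\end{equation}
Since $\nu_I\le R^{1/2}$, we may take $J\lesssim\log2\Lambda_L$. Each node has $O(\Lambda_L)$ children, so $N\le\exp(C(\log2\Lambda_L)^2)$. If $C_*$ is large, then $(\log R)NJ^{3/2}\le L$.

An active interval is counted in $\nu_I$ for $O(L^2)$ intervals $I$ of a given length. Hence
\[
\sum_It_I^{1/2}\lesssim\lambda^{1/2}b^{1/2}L^2n_s=\lambda^{1/2}L^2\alpha_0 .
\]
Also $\nu(I,4d_j)\le L\nu_I^{3/2}$ for $I\in\mc I_j$, by the choice of $\sigma^+(I)$. We conclude that
\begin{equation}\label{summary}
\|f''\|_\infty\lesssim(1+\lambda^{1/2}L^3)\alpha_0,\qquad A_j\lesssim\Lambda_L+(\log R)\frac L\lambda\max_{I\in\mc I_j}\nu_I^{-1/2}.
\end{equation}

\smallskip\noindent\fbox{Case 1: $D\ge(2L_*)^{18}$.}
Let $L$ be the largest power of two not exceeding $D^{1/18}$, so that $\Lambda_L\sim\Lambda$. Take $\ell=L$, $\lambda=L^2$ and $\alpha_0=c'L^{-4}\alpha$, with $c'$ small. By \eqref{summary}, $\|f''\|_\infty\le\alpha/16$, which is enough for each of the eight pieces. Also $A_j\lesssim\Lambda$ for all $j$. Proposition \ref{iter} and \eqref{four} give
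\[
\|f'\|_4^4\le e^{C(\log2\Lambda)^2}(\log R)\,\mc E .
\]
The threshold in \eqref{Edef} is $\gtrsim L^{-18}\alpha^2n_s^{-2}\ge D^{-1}\alpha^2n_s^{-2}$. So $\mc E$ is at most the sum in \eqref{maineq}.

\smallskip\noindent\fbox{Case 2: $D<(2L_*)^{18}$.}
Now $\Lambda\ge(\log R)^{1/2}$. So it suffices to obtain the constant $\exp(C(\log\log R)^2)$ with threshold $\gtrsim\alpha^2n_s^{-2}$. Take $L\in[L_*,2L_*]$, $\ell=2$, $\lambda=L^{-6}$ and $\alpha_0=c'\alpha$. Again $\|f''\|_\infty\le\alpha/16$. For $j\ge7$, \eqref{growth} gives $\nu_I\ge L^{16}$, so $A_j\lesssim\log R$. For $j\le6$ we have $A_j\lesssim L^7\log R$. Proposition \ref{iter} and \eqref{four} give $\|f'\|_4^4\le\exp(C(\log\log R)^2)\mc E$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Take $\ell=2$ and $\alpha_0=c'\alpha$, and let $L$ be a power of two comparable to $(\log R)^{C_*}$. Define $r_1=1$ and $r_{j+1}=L_jr_j$, where $L_j$ is the largest power of two not exceeding $\max(L,r_j^{1/4})$. On every branch use
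\[
\sigma_j=\min(\tfrac18,r_js)\quad(j\ge1),\qquad t_I=L^{-2}br_j^2\quad\text{for }|I|=\sigma_j .
\]
We have $r_2=L$ and $r_{j+1}\ge r_j^{5/4}/2$, so we may take $J\lesssim\log\log R$. Each node has $O(1)$ children, so $N\le(\log R)^C$ with $C$ independent of $C_*$. Since $n_s=s^{-1}$, we have $\sum_It_I^{1/2}\le\alpha_0/L$. For large $C_*$, \eqref{sup} gives $\|f''\|_\infty\le\alpha/16$.

For $1\le i<j$ we have $\sigma_{i+1}/\sigma_i\le L_i\le L_j$. Also $\nu(I,4d_j)\lesssim L_{j+1}L_jr_j$. Thus
\[
A_j\lesssim1+(\log R)L^2L_jL_{j+1}/r_j .
\]
If $j\ge9$, then $r_j\ge L^8$ and $L_jL_{j+1}\le r_j^{9/16}$, so $A_j\lesssim1$. If $j\le8$, then $A_j\le L^C$. Proposition \ref{iter} and \eqref{four} give $\|f'\|_4^4\le(\log R)^C\mc E$.
\end{proof}

\section{An identity for ordered caps (Proof of Lemma \ref{order})}\label{ordersec}

Let $Q(T)=T_1^2+T_2^2-T_3^2$. Take $\xi\in\Xi(I)$ and $\xi'\in\Xi(I')$ for two intervals of the family, and put $T=\xi-\xi'$. In the coordinates defining $\Xi$,
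\[
Q(T)=4\rho\rho'\sin^2\pi(\w-\w')+O(\sigma^2).
\]
If $I=I'$, then $|Q(T)|\lesssim\sigma^2$. If $I\ne I'$ and $C_2$ is large, this formula and the formula for $q_\xi$ give
\begin{equation}\label{signs}
Q(T)\sim\dist(I,I')^2,\qquad q_T<0\text{ on }I,\qquad q_T>0\text{ on }I',
\end{equation}
and $Q(T)$ exceeds every value that it can take in the case $I=I'$.

When $Q(T)>0$, the function $q_T$ has exactly two zeros on $\R/\mathbb Z$. Let $\zeta(T)$ be the one at which it increases. The other is $\zeta(-T)$, and the distance between them is
\begin{equation}\label{zeros}
\frac1\pi\arctan\frac{Q(T)^{1/2}}{|T_3|}.
\end{equation}
If $I<I'$, then \eqref{signs} puts $\zeta(T)$ in the gap between $I$ and $I'$. So $\zeta(T)\in K$ on the support of $\widehat B_K$, and the disjointness claimed in (1) follows.

Number the intervals in increasing order.

\begin{lemma}[Interlacing]\label{inter}
If $\int F_i\overline{F_j}\,\overline{F_k}F_l\ne0$, then either $\{i,l\}=\{j,k\}$, or the four indices are distinct and $\{i,l\}$ interlaces $\{j,k\}$.
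\end{lemma}

\begin{proof}
There are frequencies in the four supports with $T=\xi_i-\xi_j=\xi_k-\xi_l$. The size of $Q(T)$ shows that $i=j$ if and only if $k=l$. Exchanging $j$ and $k$, we see that $i=k$ if and only if $j=l$. Suppose that none of these equalities holds. By \eqref{signs}, $q_T$ is negative on the intervals $i,k$ and positive on the intervals $j,l$. So the four indices are distinct. Since $q_T$ has only two zeros, $\{i,k\}$ does not interlace $\{j,l\}$. Exchanging $j$ and $k$, neither does $\{i,j\}$ interlace $\{k,l\}$. One of the three pairings of four distinct points does interlace, so it is the remaining one.
\end{proof}

Let $Y=\sum_{i<j<k<l}\int F_i\overline{F_j}F_k\overline{F_l}$, with all intervals in $K$. In the expansion of $\int B_K^2$ the smallest index is unconjugated. So by Lemma \ref{inter} only the terms of $Y$ survive, each twice. In the expansion of $\int|B_K|^2$, the surviving terms are the diagonal, the terms of $Y$, and their conjugates, each once. Thus $\int B_K^2=2Y$ and $\int|B_K|^2=X_K+2\Re Y$. Subtracting real parts gives the identity
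\begin{equation}\label{area}
\|\Im B_K\|_2^2=\tfrac12X_K .
\end{equation}

\begin{proof}[Proof of Lemma \ref{order}]
(1) Write $|F_{K_a}|^2=G_a+2\Re B_a$, where $G_a=\sum_{I\subset K_a}|F_I|^2$ and $B_a=B_{K_a}$. Let $a\ne a'$. By Lemma \ref{inter}, $\int G_aB_{a'}=0$. By disjointness of the Fourier supports, $\int B_a\overline{B_{a'}}=0$, and so $\int\Re B_a\Re B_{a'}=-\int\Im B_a\Im B_{a'}$. Therefore
\begin{align*}
\sum_{a<a'}\int|F_{K_a}|^2|F_{K_{a'}}|^2&=\sum_{a<a'}\int G_aG_{a'}+2\sum_a\|\Im B_a\|_2^2-2\Big\|\sum_a\Im B_a\Big\|_2^2\\
&=X_K-2\Big\|\sum_a\Im B_a\Big\|_2^2,
\end{align*}
where we used \eqref{area} for each $K_a$.

(2) Let $|T_3|\le1/L$ and $\widehat B_K(T)\ne0$. Put $r=Q(T)^{1/2}$, so that $\sigma\lesssim r\lesssim|K|$. By \eqref{signs}, every pair $I<I'$ which contributes to $\widehat B_K(T)$ lies within $Cr$ of $\zeta(T)$. By \eqref{zeros}, $\zeta(-T)$ is at distance at least $\frac14\min(Lr,1)$ from $\zeta(T)$.

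Let $L'$ be the largest power of two not exceeding $L^{1/2}$. Let $d$ be the least number of the form $\sigma(L')^i$, $i\ge0$, with $d\ge Cr$. Then $d\lesssim L^{1/2}r$. Let $K'$ be the intersection of $K$ with three consecutive dyadic intervals of length $d$, the middle one containing $\zeta(T)$. Then $\widehat B_K(T)=\widehat B_{K'}(T)$. Also $|K'|\le\min(3d,\frac18)<\frac14\min(Lr,1)$, provided that $\kappa$ is small. So $\zeta(-T)\notin K'$ and $\widehat B_{K'}(-T)=0$. It follows that
\[
\widehat B_K(T)=2i\,\widehat{\Im B_{K'}}(T).
\]
By Plancherel and \eqref{area}, the integral in (2) is at most $2\sum_d\sum_{K'}X_{K'}$. For each $d$ the inner sum is at most $3X_K$, and there are $O(1+\log(|K|/\sigma)/\log L)$ values of $d$.

(3) On the support of $\widehat B_K$ we have $|T_3|\le\kappa$. So (2) gives $\|B_K\|_2^2\lesssim(\log R)X_K$. It remains to note that $\|\sum_{I\subset K}|F_I|^2\|_2^2=\sum_{I\subset K}\|F_I\|_4^4+2X_K$.
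\end{proof}

\section{A Kakeya-type estimate (Proof of Lemma \ref{kak})}

The Fourier transform of $|h_\theta|^2$ is supported where $\|T\|_\theta\le C_3/R$, for an absolute constant $C_3$. Let $\eta_\tau$ be an even bump function adapted to $\{\|T\|_\tau\le2C_3/R\}$ and equal to $1$ there. Put $g_\tau^{lo}=g_\tau*\check\eta_\tau$. Since $|\check\eta_\tau|\lesssim w_{\tau,R}$, the bounds for $g^{lo}_\tau$ follow from \eqref{tiles}.

Let $\tau''$ denote the dyadic parent of $\tau'$. Since $g_\theta=g_\theta*\check\eta_\theta$, telescoping gives
\[
g_\tau^{hi}=\sum_{\tau'\subsetneq\tau}g_{\tau'}*(\check\eta_{\tau'}-\check\eta_{\tau''}).
\]
By \eqref{tiles}, the square of the $L^2$ norm of each summand is $O(E_{\tau'})$. So it suffices to show that a given $T$ lies in the Fourier support of $O(1)$ summands, over all caps $\tau'$ of all sizes.

Suppose that $T$ lies in the support belonging to $\tau'$. Then $|q_T|\le C_3/R$ somewhere in $\tau'$. Since $\eta_{\tau'}$ and $\eta_{\tau''}$ are neither both $1$ nor both $0$ near $T$, we also have $2C_3/R\le\|T\|_{\tau''}\le C/R$. So $q_T$ varies by at least $C_3/R$ on $\tau''$, and $\tau''$ lies in a component $K$ of $\{\w\in I_0:|q_T(\w)|\le C/R\}$. There are at most three such components. By \eqref{norm}, $|q_T'|\lesssim(R|K|)^{-1}$ on $K$, and hence $|\tau''|\gtrsim|K|$. Only $O(1)$ dyadic subintervals of $K$ are that long. \qed

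\section{Sorting the wave envelopes (Proof of Lemma \ref{sort})}\label{sortsec}

In this section write $u_\tau=\sum_{\theta\subset\tau}|f_\theta|^2$, $a_\tau=u_\tau*w_{\tau,R}$ and $b_s=\alpha_0^2n_s^{-2}$. Let $s_k=\ell^kR^{-1/2}$, and let $k_*$ be the last index with $s_k\le\frac18$. For each $\theta$ and $x$, let $k_\theta(x)$ be the least $k\le k_*$ such that $a_\tau(x)\le b_{s_k}$ for the cap $\tau\in\Ss_{s_k}$ containing $\theta$. If there is none, let $k_\theta(x)=k_*+1$. Define
\[
f_\theta^k=(\chi_{\{k_\theta=k\}}*\psi_{\theta,R/c_0})f_\theta,\qquad u_\tau^k=\sum_{\theta\subset\tau}|f^k_\theta|^2 .
\]
Then $f_\theta=\sum_kf_\theta^k$.

We use the following claim twice. Fix $\tau$ and $k$. Suppose that a set $Y$ contains $\{k_\theta=k\}$ for every $\theta\subset\tau$, and that $a_\tau\le\Theta$ on $Y$, where $\Theta(x')\lesssim(1+|x-x'|_{\tau,R})^{10}\Theta(x)$ for all $x,x'$. Then
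\begin{equation}\label{claim}
\langle u^k_\tau\rangle_U\lesssim\inf_U\Theta\qquad\text{for every }U\|U_{\tau,R}.
\end{equation}
To see this, we may assume that $Y$ is nonempty. Let $d$ be the distance from $U$ to $Y$ in the norm $|\cdot|_{\tau,R}$. Since $|\cdot|_{\tau,R}\le|\cdot|_{\theta,R}$, \eqref{tails} gives $u_\tau^k\lesssim(1+d)^{-20}u_\tau$ on $U$. For $x\in U$, choose $x'\in Y$ with $|x-x'|_{\tau,R}\lesssim1+d$. Then
\[
\langle u_\tau\rangle_U\lesssim(1+d)^{10}a_\tau(x')\lesssim(1+d)^{20}\Theta(x),
\]
which proves \eqref{claim}.

First let $k\le k_*$ and $\tau\in\Ss_{s_k}$. Taking $Y=\{a_\tau\le b_{s_k}\}$ and $\Theta=b_{s_k}$ gives
\begin{equation}\label{back}
\langle u_\tau^k\rangle_U\lesssim b_{s_k}.
\end{equation}
For $k=0$, the locally constant property then gives $|f^0_\theta|\lesssim\alpha_0/n_{s_0}$. So $|\sum_\theta f_\theta^0|\lesssim\alpha_0$, and this is the bounded part of $f$.

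Next let $k\ge1$, and let $\tau\in\Ss_{s'}$ with $s'\le\min(\ell s_k,\frac18)$. Choose $i\le k-1$ with $s_i\le s'\le\ell^2s_i$. Suppose that $\theta\subset\tau$ and $k_\theta(x)=k$. Then $a_{\tau_i}(x)>b_{s_i}$ for the cap $\tau_i\in\Ss_{s_i}$ containing $\theta$. We have $w_{\tau,R}\ge\ell^{-6}w_{\tau_i,R}$, and $b_{s'}\le\ell^4b_{s_i}$ by \eqref{ns}. So $x$ lies in
\[
Y=\{a_\tau\ge\ell^{-10}b_{s'}\}.
\]
Let $\tilde u$ be the restriction of $u_\tau$ to the envelopes with $\langle u_\tau\rangle_U\ge c\ell^{-10}b_{s'}$. If $c$ is small, \eqref{tiles} shows that $a_\tau\le2\tilde u*w_{\tau,R}$ on $Y$. Apply \eqref{claim} with $\Theta=2\tilde u*w_{\tau,R}$, and use \eqref{tiles} again. This gives $\sum_U|U|\langle u^k_\tau\rangle_U^2\lesssim\sum_U|U|\langle\tilde u\rangle_U^2$. Summing over $\tau$ and $s'$,
\begin{equation}\label{good}
\sum_{|\tau|\le\ell s_k}\sum_{U\|U_{\tau,R}}|U|\langle u^k_\tau\rangle_U^2\lesssim\mc E .
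\end{equation}

Finally, for each $k\ge1$ put $s=\min(s_k,\frac18)$, and omit the caps with $f_\theta\equiv0$. Sort the remaining $\theta$ by position modulo $C_2+1$. Split each class by a fixed smooth partition of unity in $\xi_3$, with supports of length at most $\kappa/2$. This produces $O(1)$ functions $h$ satisfying (a). Each has $|h_\theta|^2\lesssim|f_\theta^k|^2*\mathfrak m$, where $\mathfrak m$ is a positive measure of mass $O(1)$ which does not depend on $\theta$. A translate of an envelope is covered by $O(1)$ envelopes of the tiling. So \eqref{back} and \eqref{good} pass to $h$, giving (b) and (c). \qed

\section{Small cap decoupling for $\Gamma$ from Theorem \ref{dense}}\label{smallsec}

\begin{proof}[Proof of Theorem \ref{small}]
Keep the notation $u_\tau=\sum_{\theta\subset\tau}|f_\theta|^2$. An envelope appears in Theorem \ref{dense} only if $\alpha\lesssim s^{-1}\langle u_\tau\rangle_U^{1/2}$. If $p>4$, multiply that theorem by $(p-4)\alpha^{p-5}$ and integrate in $\alpha$. If $p=4$, let $\alpha\to0$. In both cases
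\begin{equation}\label{Lp}
\int|f|^p\lesssim_p(\log R)^C\sum_ss^{4-p}\sum_{\tau\in\Ss_s}\sum_{U\|U_{\tau,R}}|U|\langle u_\tau\rangle_U^{p/2}.
\end{equation}

Fix $s$. Within each $\theta$, group the small caps into boxes $\gamma'$ of dimensions about
\[
\max(R^{-\beta_2},s^{-2}R^{-1})\times\max(R^{-\beta_1},s^{-1}R^{-1})\times R^{-1}.
\]
Each contains $O(m_s)$ small caps, where
\[
m_s=\max(1,R^{\beta_2-1}s^{-2})\max(1,R^{\beta_1-1}s^{-1}),
\]
and $\tau$ contains $O(sR^\beta/m_s)$ of them. The sets $\gamma'+\{\|T\|_\tau\le R^{-1}\}$ with $\gamma'\subset\theta$ have bounded overlap. So local $L^2$ orthogonality gives $\langle u_\tau\rangle_U\lesssim\sum_{\gamma'\subset\tau}|f_{\gamma'}|^2*w_{\tau,R}$ on $U$.

Interpolation between $L^2$ and $L^\infty$ gives the flat decoupling inequality $\|f_{\gamma'}\|_p^p\lesssim_pm_s^{p-2}\sum_{\gamma\subset\gamma'}\|f_\gamma\|_p^p$. By the inequalities of Young and H\"older,
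\[
\sum_U|U|\langle u_\tau\rangle_U^{p/2}\lesssim_p(sR^\beta/m_s)^{\frac p2-1}\sum_{\gamma'\subset\tau}\|f_{\gamma'}\|_p^p\lesssim_p(sR^\beta m_s)^{\frac p2-1}\sum_{\gamma\subset\tau}\|f_\gamma\|_p^p .
\]
The logarithm of $s^{4-p}(sR^\beta m_s)^{\frac p2-1}$ is a convex function of $\log s$, so this factor is largest at an endpoint. It equals $R^{\beta(\frac p2-1)}$ at $s=1$ and $R^{\beta(p-2)-1}$ at $s=R^{-1/2}$. Summing over the $O(\log R)$ scales in \eqref{Lp} finishes the proof.
\end{proof}

\begin{thebibliography}{DFGGL}

\bibitem[CDW]{CDW} A. Cushman, C. Demeter and S. Wu, \emph{Diameter-free reverse inequalities and superorthogonality}, arXiv:2609.13105.

\bibitem[DGW]{DGW} C. Demeter, L. Guth and H. Wang, \emph{Small cap decouplings}, Geom. Funct. Anal. 30 (2020), 989--1062.

\bibitem[DFGGL]{DFGGL} Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

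\bibitem[GM]{GM} L. Guth and D. Maldague, \emph{Amplitude dependent wave envelope estimates for the cone in $\R^3$}, arXiv:2206.01093.

\bibitem[GMW]{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. 26 (2024), 875--917.

\bibitem[GWZ]{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. 192 (2020), 551--581.

\bibitem[JO]{JO} S. Jeong and C. Oh, \emph{Amplitude dependent wave envelope type estimates for moment curves and applications}, arXiv:2611.26581.

\bibitem[J]{J} B. Johnsrude, \emph{Small cap decoupling for the parabola with logarithmic constant}, arXiv:2305.00125.

\bibitem[LY]{LY} Z. K. Li and P.-L. Yung, \emph{An improved high-low method for the parabola}, arXiv:2609.33949.

\end{thebibliography}

\end{document}
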